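\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks

\begin{document}

\title[Self-similar solutions driven by a point force]{Forward self-similar solutions of the Navier--Stokes equations driven by a point force of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30; 35C06; 35B40; 76D05.}
\keywords{Self-similar solution; starting jet; Leray--Schauder principle; weighted estimate; decay of steady flows}

\begin{abstract}
We study the 3-D Navier--Stokes flow produced by a constant point force switched on in a fluid at rest. Forward self-similar solutions of this problem were known for small forces. We construct one for every value of the force. It is smooth away from the origin and satisfies the optimal bound $|u|\le C/|x|$. The profile comes from the Leray--Schauder principle, and the a priori bound from a new weighted inequality for axisymmetric flows with nonnegative vorticity. The same inequality shows that a steady swirl-free axisymmetric flow with finite Dirichlet integral, at rest at infinity, decays like $|x|^{-1}$ as soon as its vorticity has one sign on a sphere enclosing the body and the force. No smallness is assumed.
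\end{abstract}
\maketitle

\section{Introduction}

We consider the incompressible Navier--Stokes equations with a point force,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&u_t-\Delta u+u\cdot\nabla u+\nabla p=\beta\,\delta_0\,e,\\
&\dv u=0,
\end{aligned}\right.\qquad (x,t)\in\R^3\times(0,+\infty),
\end{equation}
and the initial condition
\begin{equation}\label{IC}
u(x,0)=0.
\end{equation}
Here $e=(0,0,1)$, $\delta_0$ is the Dirac mass at $x=0$, and $\beta>0$. The viscosity is one, so $\sqrt\beta$ plays the role of the Reynolds number. Problem \eqref{NS}--\eqref{IC} is the classical model of a \emph{starting jet}. It is invariant under the scaling $u\mapsto\mu u(\mu x,\mu^2t)$, $p\mapsto\mu^2p(\mu x,\mu^2t)$. A \emph{forward self-similar solution} is one that is fixed by this scaling. It has the form $u=t^{-1/2}U(x/\sqrt t)$, where
\begin{equation}\label{profile}
-\Delta U-\tfrac12(U+x\cdot\nabla U)+U\cdot\nabla U+\nabla P=\beta\,\delta_0\,e,\qquad \dv U=0.
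\end{equation}

For every $\beta$, \eqref{NS} has an explicit steady solution, homogeneous of degree $-1$: the jet of Landau \cite{La} and Squire \cite{Sq}. The development of a jet from rest has been studied by numerical and asymptotic methods, see Sozou--Pickering \cite{SP} and Cantwell \cite{Ca}. Cannone--Karch \cite{CK} solved \eqref{NS}--\eqref{IC} for small $\beta$ by the contraction principle, and Karch--Zheng \cite{KZ} treated moving singularities, again under a smallness condition. To our knowledge, existence for large $\beta$ has remained open.

Without a force, the large-data theory is well developed. Jia--\v Sver\'ak \cite{JS} constructed self-similar solutions for large scale-invariant initial values. Korobkov--Tsai \cite{KT} gave a construction based on the profile equation alone. Lai--Miao--Zheng \cite{LMZ} extended it to fractional dissipation, and showed that weighted estimates for the profile equation also give pointwise decay. Dimension two has since been treated in \cite{AGKR,GLX}, and higher dimensions in \cite{LMZ2,LZZ}.

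The scheme of \cite{LMZ} is to regularize the profile equation, solve it by the Leray--Schauder principle, bound the solution independently of the regularization, and obtain decay from a weighted test function. We follow this scheme, but the $H^1$ bound on which it rests is not available for \eqref{profile}. The force is not in $H^{-1}$. If we subtract the Landau jet $U^\beta$, the energy identity for the remainder $V$ contains $\int(V\cdot\nabla U^\beta)\cdot V$. This term scales like the Dirichlet integral, with a coefficient that is large with $\beta$. It is not compact, so the blow-up argument of \cite{KT,LMZ} does not apply to it.

Our remedy is to let a weighted test function produce the a priori bound itself. We work with axisymmetric flows without swirl, for which a force in the direction $e$ creates vorticity $\omega_\theta\ge0$. We test the vorticity equation with
\[
|x+Re|-(x+Re)\cdot e,\qquad R>0.
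\]
This function vanishes to second order on the part of the axis that carries the force and the jet. The viscous term, the scaling term and the nonlinear term then all have the same sign, and the nonlinear term controls the kinetic energy in $B_R$. A weighted Moser iteration turns this into a pointwise bound.

Our main result is the following.

\begin{thm}\label{T1}
For every $\beta>0$, problem \eqref{NS}--\eqref{IC} has a forward self-similar solution $u\in C([0,+\infty);L^2(\R^3))$, axisymmetric and without swirl, with these properties.
\begin{itemize}
\item $u$ is smooth in $(\R^3\setminus\{0\})\times(0,+\infty)$. For all divergence-free $\varphi\in C_c^\infty(\R^3\times[0,+\infty))$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^3}\big(u\cdot(\varphi_t+\Delta\varphi)+u\otimes u:\nabla\varphi\big)\,dx\,dt+\beta\int_0^\infty e\cdot\varphi(0,t)\,dt=0.
\end{equation}
\item There is an absolute constant $C_0$ such that
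\begin{equation}\label{energy}
\int_{B_R}|u(x,t)|^2\,dx\le C_0\,\beta R\qquad\text{for all }R,t>0.
\end{equation}
\item There is $C=C(\beta)$ such that, for all $x\ne0$ and $t>0$,
\begin{equation}\label{point}
|u(x,t)|\le\frac{Ct}{|x|(t+|x|^2)},\qquad
\Big|u(x,t)-\frac{\beta t}{4\pi}\nabla\partial_3\frac1{|x|}\Big|\le\frac{Ct^{3/2}}{|x|^4}.
\end{equation}
\end{itemize}
\end{thm}

The same estimates bear on an old question about the steady equations
\begin{equation}\label{SNS}
-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad\dv u=0,\qquad u(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
Leray \cite{Le} constructed solutions with $\nabla u\in L^2$ for data of any size. Finn \cite{Fi} constructed solutions with $|u|\le C/|x|$ for small data, and Korolev--\v Sver\'ak \cite{KS} identified their leading term. For large data it is not known whether Leray's solutions decay at this rate, or even whether some solution does; see \cite[Chapter X]{Ga}. The estimates that we know for axisymmetric flows, such as \cite{CPZ,We}, fall well short of $|x|^{-1}$. We obtain this rate for swirl-free flows with vorticity of one sign.

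\begin{thm}\label{T2}
{\rm(i)} Let $u$ be a smooth solution of \eqref{SNS} with $f=0$ in $\{|x|>R_0\}$, axisymmetric and without swirl, with $\nabla u\in L^2$. Assume that $\omega_\theta$ does not change sign on some sphere $|x|=R_1>R_0$. Then
\begin{equation}\label{decay}
|\nabla^ju(x)|\le C_j|x|^{-1-j}\qquad\text{for }|x|\ge R_1,\quad j=0,1,2,\dots
\end{equation}

{\rm(ii)} Let $f\in C_c^\infty(\R^3)$ be axisymmetric and without swirl, with $(\curl f)_\theta\ge0$. Then \eqref{SNS} has a smooth axisymmetric swirl-free solution in $\R^3$ with $\nabla u\in L^2$, and every such solution satisfies \eqref{decay} with $R_1=1$.
\end{thm}

Part (ii) applies, for example, to every smooth compactly supported $f=\phi(r,z)e$ with $\partial_r\phi\le0$, however large.

\begin{rem}
The bounds are sharp. Test \eqref{profile} with $\varphi(x/R)$, where $\varphi\in C_c^\infty(B_1)$ is divergence free, $\varphi(0)=e$ and $R\le1$. This gives $\beta\le C(\mathcal E+\sqrt{\mathcal E})$ with $\mathcal E=R^{-1}\int_{B_R}|U|^2$. Hence \eqref{energy} is optimal up to the constant when $\beta\ge1$ and $R\le\sqrt t$, and $U$ is not $o(|x|^{-1})$ at the origin.
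\end{rem}

\begin{rem}
We do not prove uniqueness. We also do not prove that $U$ is asymptotic to the Landau jet at the origin, or that the flows of Theorem \ref{T2} are asymptotic to one at infinity. This is a rigidity question, known for homogeneous solutions \cite{Sv} and for small ones \cite{KS,MT}. Theorem \ref{T2} leaves open the case of swirl and the case of vorticity that changes sign on every large sphere.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The equation for $\omega_\theta/r$ goes back to \cite{UY}, and we read it in $\R^5$ as in \cite{KNSS}. Positivity of the vorticity and the balance of impulse are used as in Feng--\v Sver\'ak \cite{FS}. Moser iteration with a divergence-free drift is standard, see \cite{NU}. The closest relatives of Lemma \ref{mult} that we know are Lamb's virial identity for coaxial vortex rings \cite[Chapter VII]{Lamb} and the monotone quantities of Choi--Jeong \cite{CJ}. The multiplier and its use here appear to be new.
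\end{rem}

\noindent\textbf{Notation.} We write $x=(x',z)$ and $r=|x'|$ both in $\R^3$ and in $\R^5$, and $e$ for the unit vector of the $z$-axis. Balls centered at the origin are denoted by $B_R$, or by $B_R^3$ and $B_R^5$ when the dimension matters. We set $\langle x\rangle=(1+|x|^2)^{1/2}$. We fix a smooth radial $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and put $\zeta_L=\zeta(\cdot/L)$.

Section 2 contains the reduction to $\R^5$, the basic inequality and the linear theory. In Section 3 we prove the a priori estimates and solve the regularized profile equation. Section 4 contains the proofs of Theorems \ref{T1} and \ref{T2}.

\section{Preliminaries}

\subsection{Axisymmetric fields and two useful lemmas}

A smooth axisymmetric function is a smooth function of $(r^2,z)$, so it can be regarded as a function on $\R^3$ or on $\R^5$. The same holds for a smooth swirl-free field $v=v_re_r+v_ze$. For vector fields the subscripts $r,z$ denote components, and for scalars they denote derivatives. We have
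\[
\int_{\R^5}g=\pi\int_{\R^3}r^2g,\qquad\Delta_5=\Delta_3+\frac2r\partial_r,\qquad\dv_5v=\dv_3v+\frac{2v_r}r .
\]
For an axisymmetric function $\chi$, let
\[
\U[\chi]=-r\chi_z\,e_r+(2\chi+r\chi_r)\,e
\]
be the velocity with Stokes stream function $r^2\chi$. Then
\begin{equation}\label{divs}
\dv_3\U[\chi]=0,\qquad\dv_5\U[\chi]=-2\chi_z,\qquad\curl\U[\chi]=-r(\Delta_5\chi)e_\theta .
\end{equation}
Put $\cL_\lambda=-\Delta_5-\lambda(3+x\cdot\nabla)$. Its formal adjoint in $\R^5$ is $-\Delta_5+\lambda(2+x\cdot\nabla)$. If $U$ is axisymmetric, swirl-free and divergence free in $\R^3$, and $\curl U=r\eta e_\theta$, then
\begin{equation}\label{curl}
\curl\big(-\Delta U-\lambda(U+x\cdot\nabla U)+U\cdot\nabla U\big)=r\,(\cL_\lambda\eta+U\cdot\nabla\eta)\,e_\theta .
\end{equation}
If $f\in C_c^\infty(\R^3)$ is axisymmetric and swirl-free, and $\curl f=rse_\theta$, integration by parts gives
\begin{equation}\label{net}
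\int_{\R^5}s=2\pi\int_{\R^3}f\cdot e .
\end{equation}
Let $N(x)=(8\pi^2)^{-1}|x|^{-3}$ be the Newton kernel of $\R^5$. Unless stated otherwise, integrals, norms and differential operators refer to $\R^5$.

\begin{lem}\label{hardy}
Let $\eta\in L^2\cap L^\infty$ be axisymmetric and $\chi=N*\eta$. Then $\chi$ is bounded, and
\begin{gather}
\|\nabla\chi/r\|_2+\|\chi/|x|^2\|_2\le C\|\eta\|_2,\label{H1}\\
\int_{B_L^3}|\U[\chi]|^2\le C\int_{B_{2L}^5}\big(|\nabla\chi|^2+L^{-2}\chi^2\big)\le CL^2\|\eta\|_2^2 .\label{H2}
\end{gather}
Moreover, for every $\gamma>0$ there is $C=C(\eta,\gamma)$ such that
\begin{equation}\label{H3}
\int_{B_L}\frac{|\eta|}{r^2}\le CL^{2/3},\qquad\int_{B_L}\frac{|\eta\chi|}{r^2}\le CL^\gamma\qquad(L\ge1).
\end{equation}
\end{lem}

\begin{proof}
Since $N\in L^1+L^2$, the function $\chi$ is bounded. We use Hardy's inequality in the variable $x'\in\R^4$,
\begin{equation}\label{H0}
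\|r^{a-2}F\|_2\le a^{-1}\|r^{a-1}\nabla F\|_2,\qquad a>0.
\end{equation}
As $\|\nabla^2\chi\|_2=\|\eta\|_2$, \eqref{H1} follows from \eqref{H0} with $a=1$ and from Rellich's inequality in $\R^5$. Next, $r^{-2}|\U[\chi]|^2\le2|\nabla\chi|^2+8\chi^2/r^2$. So \eqref{H2} follows from \eqref{H0} with $a=1$, $F=\zeta_L\chi$, and from \eqref{H1}. The same argument gives $\|\zeta_L\chi/r\|_2\le CL\|\eta\|_2$.

The region $r<1/L$ contributes a bounded amount to both integrals in \eqref{H3}. On $B_L\cap\{r>1/L\}$ the function $r^{-2}$ has $L^2$ norm at most $C(L\log 2L)^{1/2}$, which gives the first bound. On the same set $r^{-2}\le L^ar^{a-2}$, and
\[
\|r^{a-2}\zeta_L\chi\|_2\le CL^a\big(\|\nabla\chi/r\|_2+L^{-1}\|\zeta_{2L}\chi/r\|_2\big)\le CL^a .
\]
The Cauchy--Schwarz inequality with $a=\gamma/2$ gives the second bound.
\end{proof}

The next lemma is the key to the paper. Off the negative $z$-axis, define
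\begin{equation}\label{weights}
\rho=|x|,\qquad A=\rho+z,\qquad w=\frac1A,\qquad k=\frac1{\rho A},\qquad\xi=\nabla\log A=k\,(x+\rho e).
\end{equation}
Since $r^2/(2\rho)\le A\le2\rho$ and $|\xi|^2=2k$, we have
\begin{equation}\label{kbd}
\frac1{2\rho^2}\le k\le\frac2{r^2},\qquad|\xi|\le\frac2r .
\end{equation}
Direct differentiation gives $w_z=-k$, $rw_r+2w=1/\rho$ and $x\cdot\nabla w=-w$. Hence, for a swirl-free field $v$ with $\dv_3v=0$,
\begin{equation}\label{divw}
\dv(wv)=\frac{v_r}{r\rho}-kv_z,\qquad\text{and in particular}\qquad-\dv(w\,\U[\chi])=2k\chi+\xi\cdot\nabla\chi .
\end{equation}

\begin{lem}\label{mult}
The function $w$ belongs to $W^{1,1}_{\rm loc}(\R^5)$ and is superharmonic. If $\eta\ge0$ is bounded with compact support and $\chi=N*\eta$, then
\begin{equation}\label{key}
\int\eta\,(2k\chi+\xi\cdot\nabla\chi)\ge\frac12\int k\,\eta\chi .
\end{equation}
\end{lem}

\begin{proof}
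From $\Delta A=4/\rho$ and $|\nabla A|^2=2A/\rho$ we get
\[
\Delta\frac1{A+\delta}=-\frac{4\delta}{\rho(A+\delta)^3}\le0\qquad(\delta>0).
\]
The bounds $w\le2\rho/r^2$ and $|\nabla w|\le4\rho/r^3$ are locally integrable in $\R^5$. So $(A+\delta)^{-1}\to w$ in $W^{1,1}_{\rm loc}$, and the first assertion follows.

Let $D=|x-y|$. By \eqref{kbd} we may apply Fubini's theorem and symmetrize. The left side of \eqref{key} equals
\begin{equation}\label{sym}
\frac1{8\pi^2}\iint\Big(\frac{k(x)+k(y)}{D^3}-\frac32\,\frac{(\xi(x)-\xi(y))\cdot(x-y)}{D^5}\Big)\eta(x)\eta(y)\,dx\,dy .
\end{equation}
We have $x\cdot(x-y)=\frac12(D^2+|x|^2-|y|^2)$ and $e\cdot(x-y)=A(x)-A(y)-(|x|-|y|)$. Therefore
\[
\xi(x)\cdot(x-y)=\frac{k(x)}2\big(D^2-(|x|-|y|)^2\big)+\frac{A(x)-A(y)}{A(x)} .
\]
Adding the same identity with $x$ and $y$ exchanged, we find
\begin{align*}
(\xi(x)-\xi(y))\cdot(x-y)&=\frac{k(x)+k(y)}2\big(D^2-(|x|-|y|)^2\big)-\frac{(A(x)-A(y))^2}{A(x)A(y)}\\
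&\le\frac{k(x)+k(y)}2\,D^2 .
\end{align*}
The kernel in \eqref{sym} is thus at least $\frac14(k(x)+k(y))D^{-3}$, which is \eqref{key}.
\end{proof}

\subsection{Solution of the linear elliptic equation}

We write $\cL=\cL_{1/2}$ and invert it by the Duhamel formula, as in \cite[Section 2]{LMZ}:
\[
\cL^{-1}h=\int_0^1e^{(1-t)\Delta}\big[t^{-5/2}h(\cdot/\sqrt t)\big]\,dt .
\]

\begin{lem}\label{lin}
Let $h=h_0+\dv h_1$, where $h_0,h_1$ are continuous and $|h_0|+|h_1|\le\langle x\rangle^{-11}$. Then $\eta=\cL^{-1}h$ solves $\cL\eta=h$ in distributions. Moreover $|\eta|\le C\langle x\rangle^{-11}$, and $\|\eta\|_{C^{1/2}(B_L)}\le C(L)$ for every $L$.
\end{lem}

\begin{proof}
In the Fourier variable $\sigma$, the operator $\cL$ becomes $|\sigma|^2+1+\frac12\sigma\cdot\nabla_\sigma$. It maps $I=e^{-(1-t)|\sigma|^2}\hat h(\sqrt t\sigma)$ to $\partial_t(tI)$. Integration over $0<t<1$ gives $\cL\eta=h$.

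The functions $t^{-5/2}h_i(\cdot/\sqrt t)$ are bounded in $L^1$, and they are bounded pointwise by $|x|^{-11}$, uniformly for $t\le1$. For $t\le\frac12$ the kernels of $e^{(1-t)\Delta}$ and $\nabla e^{(1-t)\Delta}$ are bounded by a fixed Gaussian, so the integrand is $O(\langle x\rangle^{-11})$. For $t\ge\frac12$ it is $O((1-t)^{-1/2}\langle x\rangle^{-11})$. This proves the pointwise bound. The H\"older bound follows from interior $W^{1,p}$ estimates.
\end{proof}

We will work in the Banach space
\[
X=\Big\{\eta\in C(\R^5)\text{ axisymmetric}:\ \|\eta\|_X=\sup\langle x\rangle^8|\eta|<\infty\Big\}.
\]
For $\eta\in X$ and $\chi=N*\eta$ we have
\begin{equation}\label{Xb}
|\chi|+\langle x\rangle|\nabla\chi|+|\U[\chi]|\le C\|\eta\|_X\langle x\rangle^{-3}.
\end{equation}

\section{Existence and regularity of solutions to the corresponding elliptic system}

Both theorems reduce to the system
\begin{equation}\label{E}
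\cL_\lambda\eta+b\cdot\nabla\eta=s,\qquad b=\U[\chi]+v,\qquad\chi=N*\eta\qquad\text{in }\R^5 .
\end{equation}
The field $v$ is needed only for exterior flows, and is zero in the proof of Theorem \ref{T1}. If $\eta$ and $\chi$ are bounded on a ball, then $L^p$ and Schauder estimates, applied alternately to the two equations, bound all their derivatives on a smaller ball. We refer to this as \emph{interior regularity}.

In the first two subsections we assume the following.
\begin{itemize}
\item[(H1)] $\eta\in L^2\cap L^\infty$ is a smooth, axisymmetric, nonnegative solution of \eqref{E}. Either $\lambda=0$, or $\lambda=\frac12$ and $\eta\in X$.
\item[(H2)] $s\in C_c^\infty(B_\eps)$ with $0<\eps\le1$, and $b$ is bounded.
\item[(H3)] $v$ is smooth, axisymmetric and swirl-free, $\dv_3v=0$ on the support of $\eta$, and $|v|+\langle x\rangle|v_r|/r\le C\langle x\rangle^{-2}$.
\end{itemize}

\subsection{The weighted estimate}

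Given $R>0$, let $\rho,w,k,\xi$ now denote the functions \eqref{weights} evaluated at $x+Re$. Note that
\begin{equation}\label{near}
w\le\frac1R\quad\text{and}\quad k\le\frac2{R^2}\qquad\text{on }B_{R/2}.
\end{equation}
Set
\[
J(R)=\int|s|\,w+\int\eta\,\Big|\frac{v_r}{r\rho}-kv_z\Big| .
\]

\begin{prop}\label{morrey}
Assume {\rm(H1)--(H3)}. There is an absolute constant $C$ such that, for all $R>0$,
\[
\int_{B_R^3}|\U[\chi]|^2\le CR^2J(R),\qquad\int_{B_R^5}\eta\le CR^{5/2}J(R)^{1/2}.
\]
\end{prop}

\begin{proof}
We may assume $J(R)<\infty$. We first show that
\begin{equation}\label{mor}
\int k\,\eta\chi\le2J(R).
\end{equation}
For $L\ge2R+1$ put
\[
\psi=\zeta_L(x+Re),\qquad\Sigma=\{L\le\rho\le2L\},\qquad E(L)=\int_{\rho<L}k\,\eta\chi .
\]
The function $\psi$ depends only on $\rho$, and $w$ is homogeneous about the point $-Re$. Hence on $\Sigma$
\[
w|\nabla\psi|\le Ck,\qquad|\nabla w\cdot\nabla\psi|+w|\Delta\psi|\le Ck/L .
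\]
Multiply \eqref{E} by $w\psi$ and integrate. We write the result as $\int sw\psi=I_1+I_2+I_3+I_4$, where the terms come from $-\Delta\eta$, the $\lambda$-term, $\U[\chi]$ and $v$. Below, $o(1)$ refers to $L\to\infty$.

Since $w$ is superharmonic and $\eta\ge0$, \eqref{kbd} and \eqref{H3} give
\[
I_1\ge-\int\eta\,(2\nabla w\cdot\nabla\psi+w\Delta\psi)\ge-\frac CL\int_\Sigma k\eta=o(1).
\]
We have $2w+x\cdot\nabla w=w+Rk\ge0$, and $\eta\in X$ if $\lambda\ne0$. So
\[
I_2=\lambda\int\eta\,\big(\psi(w+Rk)+w\,x\cdot\nabla\psi\big)\ge-C\lambda\int_\Sigma w\eta=o(1).
\]
By \eqref{divw}, (H3) and \eqref{H3},
\[
|I_4|\le\int\eta\,\Big|\frac{v_r}{r\rho}-kv_z\Big|+\frac C{L^2}\int_\Sigma k\eta=\int\eta\,\Big|\frac{v_r}{r\rho}-kv_z\Big|+o(1).
\]
Again by \eqref{divw},
\[
I_3=\int\psi\eta\,(2k\chi+\xi\cdot\nabla\chi)-\int w\eta\;\U[\chi]\cdot\nabla\psi .
\]
Split $\chi=\chi_1+\chi_2$ with $\chi_1=N*(\psi\eta)$, so that $\chi_2\ge0$. Lemma \ref{mult}, applied to $\psi\eta$, together with \eqref{kbd} and \eqref{H1}, gives
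\begin{align*}
\int\psi\eta\,(2k\chi+\xi\cdot\nabla\chi)&\ge\frac12\int k\psi\eta\chi_1+2\int k\psi\eta\chi_2-C\|\eta\|_2\|(1-\psi)\eta\|_2\\
&\ge\frac12E(L)-o(1).
\end{align*}
Since $|\U[\chi]|\le2\chi+r|\nabla\chi|$ and $kr\le2/r$, we also have
\[
\Big|\int w\eta\;\U[\chi]\cdot\nabla\psi\Big|\le C\int_\Sigma k\eta\chi+C\|\eta\|_{L^2(\Sigma)}\|\nabla\chi/r\|_2=C\big(E(2L)-E(L)\big)+o(1).
\]
Altogether,
\[
E(L)\le2J(R)+C\big(E(2L)-E(L)\big)+o(1).
\]
If $E$ were unbounded, this would give $E(2L)\ge(1+c)E(L)$ for all large $L$, with $c>0$. Then $E$ would grow at least like a positive power of $L$, contrary to \eqref{H3}. So $E$ is bounded, and letting $L\to\infty$ proves \eqref{mor}.

Let $g=(R^2+|x|^2)^{-1}$. Then $k\ge g/4$ and $-\Delta g=10g^2-8|x|^2g^3\ge2g^2$. An integration by parts, justified by \eqref{H1}, yields
\[
\int\big(g|\nabla\chi|^2+g^2\chi^2\big)\le\int g|\nabla\chi|^2-\frac12\int\chi^2\Delta g=\int g\,\eta\chi\le8J(R).
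\]
Thus $\int_{B_{2R}}(|\nabla\chi|^2+R^{-2}\chi^2)\le CR^2J(R)$. The first assertion follows from \eqref{H2}. The second follows from $\int_{B_R}\eta\le\int\nabla\chi\cdot\nabla\zeta_R$.
\end{proof}

\subsection{Improved regularity of $\eta$}

Put $d=d(x)=(\eps^2+|x|^2)^{1/2}$.

\begin{prop}\label{moser}
Assume {\rm(H1)--(H3)}, and suppose that for some $M,S>0$
\[
s\le S\eps^{-5},\qquad\int_{B_R^3}|b|^2\le MR,\qquad\int_{B_R^5}\eta\le SR^2\qquad\text{for all }R\ge\eps .
\]
If $\lambda=\frac12$, suppose also that $\int\eta\le S$. Then
\[
\eta\le CS\,d^{-3},\qquad\chi+d|\nabla\chi|+|\U[\chi]|\le CS\,d^{-1},
\]
where $C$ depends only on $M$.
\end{prop}

\begin{proof}
The second bound follows from the first by convolution with $N$ and $\nabla N$. In the proof of the first, all integrals are over $\R^3$ unless indicated.

{\bf Step 1.} \emph{The weight.} If $\lambda=0$, fix $R\ge\eps$ and let $\ell=\min\{d/R,R/d\}^4$. If $\lambda=\frac12$, fix $R\in[\eps,2]$ and define $\ell$ by the same formula with $d$ replaced by $\min\{d,2\}$. Put
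\[
\Theta=\ell d^3\eta,\qquad d\mu=d^{-3}dx,\qquad\|\Theta\|_q=\|\Theta\|_{L^q(\mu)} .
\]
Every point satisfies $\ell=1$ for some admissible $R$. So it suffices to prove $\Theta\le CS$ uniformly in $R$. By (H1), $\Theta=O(|x|^{-1})$ at infinity if $\lambda=0$, and $\Theta=O(|x|^{-5})$ if $\lambda=\frac12$.

For $q\ge2$ let $m=(\ell d^3)^q/d$, $G=\eta^{q/2}$ and $F=m^{1/2}G$. Then
\[
\|F/d\|_{L^2}^2=\|\Theta\|_q^q,\qquad\|F\|_{L^6}^2=\|\Theta\|_{3q}^q,\qquad d|\nabla m|+d^2\frac{|m_r|}r\le Cqm .
\]
If $\lambda=\frac12$, we also have
\begin{equation}\label{good}
x\cdot\nabla m+3m-3qm\ge-Cq\,m/d^2 .
\end{equation}
This is clear where $d\le2$. Where $d>2$, it follows from $x\cdot\nabla m=(3q-1)(1-\eps^2/d^2)m$.

{\bf Step 2.} \emph{The energy inequality.} Multiply \eqref{E} by $q\eta^{q-1}m$ and integrate over $\R^3$. Since $\Delta_5=\Delta_3+\frac2r\partial_r$ and $\dv_3b=0$ on the support of $\eta$, we get
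\begin{multline*}
\frac{4(q-1)}q\int m|\nabla G|^2+2\int G\nabla G\cdot\nabla m+4\pi\int_\R(mG^2)(0,z)\,dz+2\int G^2\frac{m_r}r\\
+\lambda\int G^2(x\cdot\nabla m+3m-3qm)-\int G^2\,b\cdot\nabla m=q\int s\,\eta^{q-1}m .
\end{multline*}
To justify this at infinity, replace $m$ by $m\zeta_L^2$. After the gradient terms are absorbed, the errors are at most $C_q\int_{L<|x|<2L}F^2(L^{-1}+\lambda)$, which tends to zero. We drop the axis term, which is nonnegative, and use \eqref{good}. Since $\mu(B_\eps)\le C$, we arrive at
\[
\int|\nabla F|^2\le Cq^2\int\frac{F^2}{d^2}+Cq\int\frac{|b|F^2}d+CqS\|\Theta\|_q^{q-1}.
\]
Let $\mathcal A_0=B_\eps$ and $\mathcal A_j=B_{2^j\eps}\setminus B_{2^{j-1}\eps}$ for $j\ge1$. On $\mathcal A_j$, $d$ is comparable to $d_j=2^j\eps$. By the bound on $b$, interpolation and the Sobolev inequality on $\mathcal A_j$,
\begin{align*}
\int_{\mathcal A_j}\frac{|b|F^2}d&\le C\sqrt M\,d_j^{-1/2}\|F\|_{L^4(\mathcal A_j)}^2\\
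&\le C\sqrt M\,\|F/d\|_{L^2(\mathcal A_j)}^{1/2}\big(\|\nabla F\|_{L^2(\mathcal A_j)}+\|F/d\|_{L^2(\mathcal A_j)}\big)^{3/2}.
\end{align*}
We apply Young's inequality, sum over $j$, and use the Sobolev inequality in $\R^3$. The result is
\begin{equation}\label{iter}
\|\Theta\|_{3q}^q\le Cq^4\big(\|\Theta\|_q^q+S\|\Theta\|_q^{q-1}\big).
\end{equation}

{\bf Step 3.} \emph{Iteration.} Using \eqref{iter} with $q=2\cdot3^n$, $n\ge0$, we obtain $\|\Theta\|_\infty\le C(\|\Theta\|_2+S)$. Now $\|\Theta\|_2^2\le\|\Theta\|_\infty^{5/3}\int\Theta^{1/3}d\mu$, and $\|\Theta\|_\infty$ is finite. Hence
\[
\|\Theta\|_\infty\le C\Big(\int\Theta^{1/3}d\mu\Big)^3+CS .
\]
Let $\ell_j=\sup_{\mathcal A_j}\ell$. By H\"older's inequality and $\int_{\mathcal A_j}r^{-1}dx\le Cd_j^2$,
\[
\int_{\mathcal A_j}\Theta^{1/3}d\mu\le C\Big(\ell_j\,d_j^{-2}\int_{B^5_{d_j}}\eta\Big)^{1/3}.
\]
The right side is at most $C(S\ell_j)^{1/3}$. If $\lambda=\frac12$, it is also at most $C(Sd_j^{-2})^{1/3}$, and we use this bound when $d_j\ge2$. The sum over $j$ is then dominated by geometric series, so $\int\Theta^{1/3}d\mu\le CS^{1/3}$.
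\end{proof}

\subsection{Existence and decay estimate for the regularized profile}

Let $f\in C_c^\infty(B_1^3)$ be axisymmetric and swirl-free, with $\curl f=rs_1e_\theta$ and $s_1\ge0$. Put $\beta=\int_{\R^3}f\cdot e$. For $0<\eps\le1$ let
\[
f_\eps=\eps^{-3}f(\cdot/\eps),\qquad s_\eps=\eps^{-5}s_1(\cdot/\eps).
\]
Then $\curl f_\eps=rs_\eps e_\theta$, and $\int s_\eps=2\pi\beta$ by \eqref{net}. We study
\begin{equation}\label{Etau}
\cL\eta+\U[\chi]\cdot\nabla\eta=\tau^2s_\eps,\qquad\chi=N*\eta,\qquad0<\tau\le1 .
\end{equation}

\medskip
{\bf Step 1:} \emph{a priori bound.}

\begin{lem}\label{pos}
If $\eta\in X$ is a smooth solution of \eqref{Etau}, then $\eta\ge0$ and $\int\eta=2\pi\beta\tau^2$.
\end{lem}

\begin{proof}
Write $\mathcal M=\cL+\U[\chi]\cdot\nabla$. By \eqref{divs}, its adjoint is
\[
\mathcal M^*=-\Delta+1+\tfrac12x\cdot\nabla-\U[\chi]\cdot\nabla+2\chi_z .
\]
The decay of $\eta$ allows us to use the bounded test functions below, after a cutoff at infinity. Testing with $1$ gives $\int\eta(1+2\chi_z)=2\pi\beta\tau^2$. Since $N_z$ is odd, $\int\eta\chi_z=0$. This proves the second claim.

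Let $\eta_-=\max\{-\eta,0\}$. By Kato's inequality, $\nu=-\mathcal M\eta_-$ is a nonnegative measure. For $g_\delta=(r^2+\delta^2)^{-1}$ one computes
\[
\mathcal M^*g_\delta=8\delta^2g_\delta^3+\delta^2g_\delta^2(1+2\chi_z).
\]
The function $8\delta^2g_\delta^3$ is $4\pi^2$ times an approximate identity in $x'\in\R^4$, and $\delta^2g_\delta^2\le\delta r^{-3}$. Letting $\delta\to0$ in $\int g_\delta\,d\nu+\int\eta_-\mathcal M^*g_\delta=0$, we obtain
\[
\int r^{-2}\,d\nu+4\pi^2\int_\R\eta_-(0,z)\,dz=0 .
\]
So $\nu=0$, and $\eta_-$ is a nonnegative solution of $\mathcal M\eta_-=0$ that vanishes on the axis. It is smooth by elliptic regularity, and the strong maximum principle gives $\eta_-=0$.
\end{proof}

\begin{lem}\label{apriori}
If $\eta\in X$ is a smooth solution of \eqref{Etau}, then
\begin{equation}\label{ap}
\eta\le C\tau\,d^{-3}e^{-|x|^2/10},\qquad\int_{B_R^3}|\U[\chi]|^2\le C_0\beta R\quad(R\ge2\eps).
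\end{equation}
Here $C_0$ is absolute and $C$ depends only on $f$.
\end{lem}

\begin{proof}
By Lemma \ref{pos} and \eqref{Xb}, conditions (H1)--(H3) hold with $v=0$ and $\lambda=\frac12$. By \eqref{near}, $J(R)\le2\pi\beta\tau^2/R$ for $R\ge2\eps$. Proposition \ref{morrey} gives the second bound in \eqref{ap}, and also $\int_{B_R}\eta\le C\tau R^2$ for $R\ge\eps$. Proposition \ref{moser} now applies with $M=C$ and $S=C\tau$. It gives $\eta\le C\tau d^{-3}$ and $|x||\U[\chi]|\le C$.

It remains to prove the Gaussian decay. We compute
\begin{align*}
\mathcal Me^{-|x|^2/8}&=\Big(\frac{|x|^2}{16}-\frac{1+x\cdot\U[\chi]}4\Big)e^{-|x|^2/8},\\
\mathcal M|x|^{-4}&=\Big(\frac12-\frac{4(1+x\cdot\U[\chi])}{|x|^2}\Big)|x|^{-4}.
\end{align*}
Both are positive for $|x|\ge R_*$, where $R_*\ge1$ depends only on $f$. Choose $C_1=C_1(f)$ so that $h=\eta-C_1\tau e^{-|x|^2/8}\le0$ on $|x|=R_*$.

Suppose $h>0$ somewhere in $|x|>R_*$. Since $|x|^4h\to0$ at infinity, $|x|^4h$ has a positive maximum $c$ at an interior point. At that point $h-c|x|^{-4}$ attains its maximum value zero, so $\mathcal M(h-c|x|^{-4})\ge0$ there. This contradicts the two formulas above, because $\mathcal M\eta=0$ in $|x|\ge1$. Hence $h\le0$ for $|x|\ge R_*$, and \eqref{ap} follows.
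\end{proof}

\medskip
{\bf Step 2:} \emph{continuity and compactness.}

By \eqref{divs}, $\U[\chi]\cdot\nabla\eta=\dv(\eta\,\U[\chi])+2\chi_z\eta$. Accordingly, for $\eta\in X$ and $\chi=N*\eta$ we define
\[
T\eta=\cL^{-1}\big(s_\eps-\dv(\eta\,\U[\chi])-2\chi_z\eta\big).
\]

\begin{lem}\label{comp}
The operator $T:X\to X$ is continuous and compact.
\end{lem}

\begin{proof}
By \eqref{Xb}, the terms $\eta\,\U[\chi]$ and $\chi_z\eta$ are bounded quadratic maps from $X$ into the continuous functions that are $O(\langle x\rangle^{-11})$. Lemma \ref{lin} shows that $T$ is Lipschitz on bounded sets. It also shows that the image of a bounded set is locally equicontinuous and uniformly $O(\langle x\rangle^{-11})$. Such a set is precompact in $X$.
\end{proof}

\begin{prop}\label{exist}
For every $0<\eps\le1$, equation \eqref{Etau} with $\tau=1$ has a smooth solution $\eta_\eps\in X$. It satisfies $\eta_\eps\ge0$, $\int\eta_\eps=2\pi\beta$ and \eqref{ap}. For a suitable smooth $P_\eps$, the field $U_\eps=\U[N*\eta_\eps]$ solves
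\begin{equation}\label{Peps}
-\Delta U_\eps-\tfrac12(U_\eps+x\cdot\nabla U_\eps)+U_\eps\cdot\nabla U_\eps+\nabla P_\eps=f_\eps\qquad\text{in }\R^3 .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\eta=\tau T\eta$ with $0<\tau\le1$. Then $\eta$ is smooth by interior regularity, and $\tau\eta$ solves \eqref{Etau}. Lemmas \ref{pos} and \ref{apriori} give $\|\tau\eta\|_X\le C\tau\eps^{-3}$. So all such $\eta$ lie in a fixed ball of $X$.

By Lemma \ref{comp} and the Leray--Schauder principle \cite[Theorem 11.3]{GT}, $T$ has a fixed point $\eta_\eps$. Equation \eqref{Peps} follows from \eqref{curl}, since a curl-free field in $\R^3$ is a gradient.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $f=\beta\phi\,e$, where $\phi\in C_c^\infty(B_1^3)$ is radial and nonincreasing with integral one. Then $s_1=-\beta\phi_r/r\ge0$, and $f_\eps\to\beta\delta_0e$ as $\eps\to0$. The solutions of Proposition \ref{exist} satisfy
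\begin{equation}\label{unif}
0\le\eta_\eps\le C|x|^{-3}e^{-|x|^2/10},\qquad|U_\eps|\le C|x|^{-1}\langle x\rangle^{-2},
\end{equation}
uniformly in $\eps$. The second bound follows from the first by convolution.

By interior regularity, along a sequence $\eps\to0$ we have $\eta_\eps\to\eta$ and $U_\eps\to U$ smoothly on compact sets that avoid the origin. By \eqref{unif} and dominated convergence, $U_\eps\to U$ in $L^2(\R^3)$, $U=\U[N*\eta]$ and $\int\eta=2\pi\beta$. The bounds \eqref{unif} hold for $\eta$ and $U$, and \eqref{ap} gives $\int_{B_R^3}|U|^2\le C_0\beta R$ for all $R>0$. Passing to the limit in \eqref{Peps}, we find that
\begin{equation}\label{wp}
\int_{\R^3}\Big(U\cdot\big(-\Delta\varphi+\varphi+\tfrac12x\cdot\nabla\varphi\big)-U\otimes U:\nabla\varphi\Big)\,dx=\beta\,e\cdot\varphi(0)
\end{equation}
for every divergence-free $\varphi\in C_c^\infty(\R^3)$.

Set $u(x,t)=t^{-1/2}U(x/\sqrt t)$. Then $\|u(t)\|_{L^2}=t^{1/4}\|U\|_{L^2}$, so $u\in C([0,+\infty);L^2)$ with $u(0)=0$. For $\varphi$ as above, $\int u\cdot\varphi\,dx=t\int U(y)\cdot\varphi(\sqrt ty)\,dy$. Differentiating this and using \eqref{wp} with the test field $\varphi(\sqrt t\,\cdot)$, we get
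\[
\frac d{dt}\int_{\R^3}u\cdot\varphi\,dx=\int_{\R^3}\big(u\cdot\Delta\varphi+u\otimes u:\nabla\varphi\big)\,dx+\beta\,e\cdot\varphi(0).
\]
Together with $u(0)=0$, this implies \eqref{weak}. Estimate \eqref{energy} and the first bound in \eqref{point} follow by scaling.

Finally, let $\chi=N*\eta$. From $\int\eta=2\pi\beta$ and \eqref{unif} we obtain, for $|x|\ge1$,
\[
\Big|\chi-\frac\beta{4\pi|x|^3}\Big|+|x|\,\Big|\nabla\Big(\chi-\frac\beta{4\pi|x|^3}\Big)\Big|\le C|x|^{-4}.
\]
Since $\U[|x|^{-3}]=\nabla\partial_3|x|^{-1}$, this gives the second bound in \eqref{point} for $|x|\ge\sqrt t$. For $|x|\le\sqrt t$ it follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) After a reflection in $z$ and a rescaling, we may assume that $R_1=\frac14$ and $\omega_\theta\ge0$ on $|x|=\frac14$. All derivatives of $u$ tend to zero at infinity \cite[Theorem X.5.1]{Ga}, hence so does $\omega_\theta/r$. By \eqref{curl} and the maximum principle in $\R^5$, we have $\omega_\theta\ge0$ for $|x|\ge\frac14$.

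{\bf Step 1.} \emph{Reduction to \eqref{E}.} Let $u_*=cx/|x|^3$, with $c$ chosen so that $u-u_*$ has zero flux through spheres. The Stokes stream function of $u-u_*$ can then be taken to vanish on both halves of the axis. Thus $u-u_*=\U[\tilde\chi]$ for $|x|>\frac14$, with $\tilde\chi$ smooth.

Choose smooth radial cutoffs $0\le\vartheta_i\le1$ as follows: $\vartheta_1$ vanishes near $\overline B_{1/4}$ and equals $1$ outside $B_{1/2}$, while $\vartheta_2$ vanishes near $\overline B_{1/2}$ and equals $1$ outside $B_{3/4}$. Put $\tilde\eta=-\Delta(\vartheta_1\tilde\chi)$. Then $\tilde\eta=\omega_\theta/r$ for $|x|\ge\frac12$, so $\tilde\eta\in L^2\cap L^\infty(\R^5)$.

The difference $\U[\vartheta_1\tilde\chi]-\U[N*\tilde\eta]$ is free of divergence and curl in $\R^3$, hence harmonic. By \eqref{H2} and the decay of $u$, its mean square over $B_L^3$ tends to zero as $L\to\infty$. So it vanishes. Define
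\[
\eta=\vartheta_2\tilde\eta\ge0,\qquad\chi=N*\eta,\qquad v=\U\big[N*((1-\vartheta_2)\tilde\eta)\big]+\vartheta_1u_* .
\]
Then $b=\U[\chi]+v$ is smooth and equals $u$ for $|x|\ge\frac12$. The function $s=-\Delta\eta+b\cdot\nabla\eta$ is supported in $B_1$. Conditions (H1)--(H3) hold with $\lambda=0$ and $\eps=1$.

{\bf Step 2.} \emph{The bound $J(R)\le C/R$ for $R\ge2$.} By \eqref{near}, $\int|s|w\le C/R$. By (H3), the other term of $J(R)$ is at most
\[
C\int\frac{\eta}{\langle x\rangle^3\rho}+C\int_{B_{R/2}}\frac{k\eta}{\langle x\rangle^2}+C\int_{|x|>R/2}\frac{\eta}{\langle x\rangle^2r^2}.
\]
The first integral is at most $\|\eta\|_2\|\langle x\rangle^{-3}\rho^{-1}\|_2\le C/R$. The second is at most $CR^{-3/2}$, by \eqref{near} and the Cauchy--Schwarz inequality. The third is at most $CR^{-4/3}$, by \eqref{H3} and a dyadic decomposition.

{\bf Step 3.} \emph{Conclusion.} Since $v\in L^2(\R^3)$, Proposition \ref{morrey} gives $\int_{B_R^3}|b|^2\le CR$ and $\int_{B_R^5}\eta\le CR^2$ for $R\ge1$. By Proposition \ref{moser}, $\eta\le C\langle x\rangle^{-3}$ and $\chi+|b|\le C\langle x\rangle^{-1}$. This is \eqref{decay} for $j=0$. For $j\ge1$ we apply interior regularity to $L^3\eta(L\,\cdot)$ and $L\chi(L\,\cdot)$ on $1<|x|<4$, uniformly in $L\ge1$.

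(ii) By scaling we may assume that $f$ is supported in $B_1$. Let $\eta_\eps$ be given by Proposition \ref{exist}. The functions $\eta^\eps=\eps^3\eta_\eps(\eps\,\cdot)$ satisfy
\[
\cL_{\eps^2/2}\,\eta^\eps+\U[N*\eta^\eps]\cdot\nabla\eta^\eps=s_1,\qquad0\le\eta^\eps\le C\langle x\rangle^{-3}.
\]
Along a sequence $\eps\to0$ they converge locally smoothly to some $\eta$. By \eqref{curl}, $u=\U[N*\eta]$ solves \eqref{SNS}. As in Step 3, $|\nabla^ju|\le C_j\langle x\rangle^{-1-j}$, so $\nabla u\in L^2$.

Now let $u$ be any smooth axisymmetric swirl-free solution with $\nabla u\in L^2$. Then $\eta=\omega_\theta/r$ tends to zero at infinity and satisfies $-\Delta\eta+u\cdot\nabla\eta=s_1\ge0$ in $\R^5$. By the maximum principle $\eta\ge0$, and part (i) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKR} D. Albritton, J. Guillod, M. Korobkov and X. Ren, Forward self-similar solutions to the 2D Navier--Stokes equations, arXiv:2601.03161.

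\bibitem{CK} M. Cannone and G. Karch, Smooth or singular solutions to the Navier--Stokes system?, J. Differential Equations 197 (2004), 247--274.

\bibitem{Ca} B. J. Cantwell, Viscous starting jets, J. Fluid Mech. 173 (1986), 159--189.

\bibitem{CPZ} B. Carrillo, X. Pan and Q. S. Zhang, Decay and vanishing of some axially symmetric D-solutions of the Navier--Stokes equations, J. Funct. Anal. 279 (2020), 108504.

\bibitem{CJ} K. Choi and I.-J. Jeong, On vortex stretching for anti-parallel axisymmetric flows, arXiv:2110.09079.

\bibitem{FS} H. Feng and V. \v Sver\'ak, On the Cauchy problem for axi-symmetric vortex rings, Arch. Ration. Mech. Anal. 215 (2015), 89--123.

\bibitem{Fi} R. Finn, On the exterior stationary problem for the Navier--Stokes equations, and associated perturbation problems, Arch. Ration. Mech. Anal. 19 (1965), 363--406.

\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

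\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.

\bibitem{GLX} C. Gui, H. Liu and C. Xie, On the forward self-similar solutions to the two-dimensional Navier--Stokes equations, arXiv:2601.03833.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions, Invent. Math. 196 (2014), 233--265.

\bibitem{KZ} G. Karch and X. Zheng, Time-dependent singularities in the Navier--Stokes system, Discrete Contin. Dyn. Syst. 35 (2015), 3039--3057.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, Liouville theorems for the Navier--Stokes equations and applications, Acta Math. 203 (2009), 83--105.

\bibitem{KT} M. Korobkov and T.-P. Tsai, Forward self-similar solutions of the Navier--Stokes equations in the half space, Anal. PDE 9 (2016), 1811--1827.

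\bibitem{KS} A. Korolev and V. \v Sver\'ak, On the large-distance asymptotics of steady state solutions of the Navier--Stokes equations in 3D exterior domains, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 303--313.

\bibitem{LMZ} B. Lai, C. Miao and X. Zheng, Forward self-similar solutions of the fractional Navier--Stokes equations, Adv. Math. 352 (2019), 981--1043.

\bibitem{LMZ2} B. Lai, C. Miao and X. Zheng, Forward self-similar solutions of the Navier--Stokes equations in $\R^n$, arXiv:2609.33316.

\bibitem{LZZ} B. Lai, R. Zhang and X. Zheng, Smooth forward self-similar solutions of the incompressible Navier--Stokes equations in high dimensions, arXiv:2611.22463.

\bibitem{Lamb} H. Lamb, Hydrodynamics, 6th ed., Cambridge University Press, 1932.

\bibitem{La} L. D. Landau, A new exact solution of the Navier--Stokes equations, Dokl. Akad. Nauk SSSR 43 (1944), 286--288.

\bibitem{Le} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, J. Math. Pures Appl. 12 (1933), 1--82.

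\bibitem{MT} H. Miura and T.-P. Tsai, Point singularities of 3D stationary Navier--Stokes flows, J. Math. Fluid Mech. 14 (2012), 33--41.

\bibitem{NU} A. I. Nazarov and N. N. Ural'tseva, The Harnack inequality and related properties for solutions of elliptic and parabolic equations with divergence-free lower-order coefficients, St. Petersburg Math. J. 23 (2012), 93--115.

\bibitem{SP} C. Sozou and W. M. Pickering, The round laminar jet: the development of the flow field, J. Fluid Mech. 80 (1977), 673--683.

\bibitem{Sq} H. B. Squire, The round laminar jet, Quart. J. Mech. Appl. Math. 4 (1951), 321--329.

\bibitem{Sv} V. \v Sver\'ak, On Landau's solutions of the Navier--Stokes equations, J. Math. Sci. 179 (2011), 208--228.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968), 52--61.

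\bibitem{We} S. Weng, Decay properties of axially symmetric D-solutions to the steady Navier--Stokes equations, J. Math. Fluid Mech. 20 (2018), 7--25.

\end{thebibliography}

\end{document}
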